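\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dad}{dad}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[Principal groupoid models for Cuntz algebras]{A short construction of principal groupoid models of dimension one for the Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evington and Sibbel proved that each Cuntz algebra $\cO_k$, $2\le k<\infty$, is the C$^*$-algebra of a principal \'etale groupoid with Cantor unit space and dynamic asymptotic dimension one. We give a short proof that assumes no earlier principal model. The C$^*$-algebra of our groupoid is visibly an inductive limit of copies of $\cO_k$, and the dimension is read off from one cyclic coordinate. The construction also gives models of every dimension $1,2,\dots,\infty$ for every $k$, which Evington and Sibbel left open for odd $k$.
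\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$. A \emph{Cantor model} of $\cO_k$ is a principal, second-countable, locally compact, Hausdorff, \'etale groupoid $G$ such that $G^{(0)}$ is a Cantor space and $C^*_r(G)\cong\cO_k$. We write $\dad$ for dynamic asymptotic dimension \cite{GWY}. Our aim is a simpler proof of the main theorem of Evington and Sibbel \cite[Theorem A]{ES2}.

\begin{thm}\label{main}
$\cO_k$ has a Cantor model $\G$ with $\dad(\G)=1$.
\end{thm}

\subsection*{The best previous proof}
The known proof uses the product of a UHF equivalence relation with the Deaconu--Renault groupoid of (shift)$\,\times\,$(odometer). It has two parts.

The longer part identifies the C$^*$-algebra. It is the subject of the paper \cite{ES1}, which builds on Sibbel and Winter \cite{SW}. An auxiliary algebra is written as a corner of a crossed product and shown to be simple. It is shown to be purely infinite by a Cuntz semigroup argument. Its $K$-theory is computed from the Pimsner--Voiculescu sequence, and unwanted torsion is removed using a UHF factor and the K\"unneth formula. The Kirchberg--Phillips theorem then gives $\cO_k$, and topological graphs supply the groupoid.

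The second part computes the dimension. In \cite[Theorem 2.2]{ES2} the Deaconu--Renault factor is treated by estimating chains of arrows, following \cite[Theorem 3.1]{GWY}. The UHF factor is handled by B\"onicke's product theorem \cite{Bo}. Wei \cite[Section 4]{Wei} recently gave a simpler upper bound for aperiodic surjective local homeomorphisms of zero-dimensional compact metrizable spaces, using a marker lemma and first visits to the marker. A Borel analogue is \cite[Lemma 8.3]{CJMST}.

The simplest previous route that we know is therefore \cite{ES1} combined with \cite{Wei}. The later constructions \cite{ES3,OY} cover all UCT Kirchberg algebras, but provide finite-dimensional unit spaces rather than Cantor spaces.

\subsection*{What is new}
We change the groupoid so that the longer part of the proof almost disappears. On the Cantor space $\{1,\dots,k\}^{\N}\times\prod_{i\ge1}\Z/k^i\Z$ we take
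\begin{equation}\label{model}
\G=\bigl\{((w,x),\ell,(w',x')) : \ell\in\Z,\ \ w_{i+\ell}=w'_i \text{ and } x_i+\ell=x'_i \text{ for all large } i\bigr\}.
\end{equation}
This is an instance of the twisted product of Brown, Clark, Sierakowski and Sims \cite[Section 3]{BCSS}; see also \cite{OY}. The new observation is that, for this choice, $C^*_r(\G)$ is a unital inductive limit of copies of $\cO_k$. Each connecting map tensors the Cuntz isometries with a cyclic permutation matrix. This removes the isotropy in the limit, while a unital map between copies of $\cO_k$ cannot change the $K$-theory.

Simplicity, pure infiniteness and $K$-theory are thus all inherited from $\cO_k$. Of the steps of \cite{ES1} listed above, only the appeal to Kirchberg--Phillips remains. For the dimension we use Wei's idea (Lemma~\ref{count}). In our model the first-visit times are just residues of a coordinate $x_i$, so no marker lemma, minimality argument or product theorem is needed. The whole proof is Lemmas~\ref{limit} and~\ref{count} together with Section~\ref{proof}.

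The last two sections are not needed for Theorem~\ref{main}. They recover the other main statements of \cite{ES2}.

\begin{thm}\label{general}
Let $T$ be a local homeomorphism of a nonempty compact Hausdorff space $Y$. Suppose that $\pi T=\alpha\pi$, where $\pi\colon Y\to\Omega$ is continuous and $\alpha$ is a minimal homeomorphism of an infinite compact Hausdorff space $\Omega$. Let $\cR$ be a Hausdorff \'etale groupoid with nonempty compact unit space that is an increasing union of compact open subgroupoids. Then the Deaconu--Renault groupoid $G(T)$ satisfies $\dad(G(T)\times\cR)=1$.
\end{thm}

Taking $T=\rho\times\alpha$ and $\cR$ a point gives \cite[Theorem 2.2]{ES2}, without the assumption there that $\rho$ is surjective. Taking $\cR$ to be a UHF relation gives the dimension of the models of \cite{ES1}. Here we add little to Wei's argument, mainly the remark that the visit times need not be continuous.

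\begin{thm}\label{all}
For every $n\in\{1,2,\dots,\infty\}$, the algebra $\cO_k$ has a Cantor model of dynamic asymptotic dimension $n$. Hence $\cO_k$ has infinitely many pairwise non-conjugate C$^*$-diagonals with Cantor spectrum.
\end{thm}

For even $k$ this is \cite[Theorems B and C(i)]{ES2}, proved there using \cite{BB,Bo,KW}. We need none of these three papers. For odd $k$, only two diagonals are distinguished in \cite[Theorem C(ii)]{ES2}, and to our knowledge Theorem~\ref{all} is new.

\section{Conventions and two lemmas}

We let $\N=\{0,1,2,\dots\}$. Let $G$ be a locally compact Hausdorff \'etale groupoid with compact unit space, and let $K\subseteq G$. Call an open set $U\subseteq G^{(0)}$ \emph{$K$-small} if
\[
K|_U=\{g\in K: r(g),s(g)\in U\}
\]
lies in a relatively compact subgroupoid. Then $\dad(G)$ is the least $n$ such that, for every compact $K$, the unit space is covered by $n+1$ sets that are $K$-small. If there is no such $n$, it is $\infty$. This agrees with \cite[Definition 5.1]{GWY}, since every compact set lies in a relatively compact open set containing $G^{(0)}$.

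Let $Y$ be compact Hausdorff, and let $T$ be a local homeomorphism from an open subset of $Y$ to $Y$. Its Deaconu--Renault groupoid \cite{De,Re1} is
\[
G(T)=\{(y,m-m',y') : m,m'\in\N,\ T^my=T^{m'}y'\},
\]
with range $y$, source $y'$ and product $(y,\ell,y')(y',\ell',y'')=(y,\ell+\ell',y'')$. Basic open sets are obtained by fixing $m,m'$ and restricting $y,y'$ to open sets. This groupoid is locally compact, Hausdorff and \'etale, and it is second countable if $Y$ is. The cocycle $c(y,\ell,y')=\ell$ is continuous.

Until Section~\ref{higher} all our maps are everywhere defined. In that case the sets
\[
E_N(T)=\{(y,m-m',y') : 0\le m,m'\le N,\ T^my=T^{m'}y'\}
\]
are compact and open, and they increase to $G(T)$.

We use three standard facts about C$^*$-algebras. Recall that a Kirchberg algebra is a separable, nuclear, simple, purely infinite C$^*$-algebra.
\begin{enumerate}
\item[(a)] $\cO_k$, the universal C$^*$-algebra of isometries $S_1,\dots,S_k$ with $\sum_p S_pS_p^*=1$, is a UCT Kirchberg algebra. The group $K_0(\cO_k)\cong\Z/(k-1)\Z$ is generated by $[1]$, and $K_1(\cO_k)=0$. The map $(a_{pq})\mapsto\sum S_pa_{pq}S_q^*$ is an isomorphism $M_k(\cO_k)\to\cO_k$. See \cite{Cu1,Cu2} and \cite[Chapter 4]{Ro}.
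\item[(b)] A unital inductive limit of a sequence of UCT Kirchberg algebras is a UCT Kirchberg algebra. See \cite[Chapter 2 and Proposition 4.1.8]{Ro}.
\item[(c)] (Kirchberg--Phillips) A unital UCT Kirchberg algebra is determined up to isomorphism by $(K_0,[1],K_1)$. See \cite{Ph} and \cite[Theorem 8.4.1]{Ro}.
\end{enumerate}

\begin{lem}\label{limit}
Suppose that $A=\overline{\bigcup_j A_j}$, where $1_A\in A_0\subseteq A_1\subseteq\cdots$ and each $A_j\cong\cO_k$. Then $A\cong\cO_k$.
\end{lem}

\begin{proof}
Each inclusion preserves $[1]$, so by (a) it is an isomorphism on $K$-theory. By continuity of $K$-theory, $A$ has the same invariant as $\cO_k$. Apply (b) and (c).
\end{proof}

A \emph{countdown} for $T$ is a function $t\colon Y\to\N$ such that, whenever $t(y)>0$, the point $Ty$ is defined and $t(Ty)=t(y)-1$. No continuity is assumed. The next lemma isolates the idea of \cite[Lemma 4.3 and Proposition 4.4]{Wei}.

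\begin{lem}\label{count}
If $t$ is a countdown for $T$, then
\[
H(t)=\{(y,t(y)-t(y'),y') : T^{t(y)}y=T^{t(y')}y'\}
\]
is a subgroupoid of $G(T)$. It contains $(y,m-m',y')$ whenever $T^my=T^{m'}y'$ with $m\le t(y)$ and $m'\le t(y')$. In particular, if $T$ is everywhere defined and $t\le M$, then
\[
E_N(T)|_{\{t\ge N\}}\subseteq H(t)\subseteq E_M(T).
\]
\end{lem}

\begin{proof}
The condition on $(y,y')$ is an equivalence relation and the middle entries telescope, so $H(t)$ is a subgroupoid. Suppose $z=T^my=T^{m'}y'$ with $m\le t(y)$ and $m'\le t(y')$. Then $t(y)=m+t(z)$ and $t(y')=m'+t(z)$. Hence $m-m'=t(y)-t(y')$ and $T^{t(y)}y=T^{t(z)}z=T^{t(y')}y'$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection*{Step 1: the groupoid}
Let $\sigma$ be the left shift on $W=\{1,\dots,k\}^{\N}$. For $j\ge0$ put
\[
F_j=\prod_{1\le i\le j}\Z/k^i\Z,\qquad X_j=\prod_{i>j}\Z/k^i\Z .
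\]
Here $F_0$ is a point. The Cantor space $Y=W\times X_0$ equals $W\times F_j\times X_j$ for every $j$. For $x\in X_j$ and $\ell\in\Z$, let $x+\ell$ be the result of adding $\ell$ to every coordinate of $x$.

Define $T_j(w,x)=(\sigma w,x+1)$ on $W\times X_j$. Let $P_j=F_j\times F_j$ be the full equivalence relation on the finite set $F_j$, and put
\[
\G_j=G(T_j)\times P_j .
\]
We regard $\G_j$ as a set of triples in $Y\times\Z\times Y$, with unit space $Y$. It is the union of the compact open bisections
\[
Z_j(\mu,a;\nu,b)=\bigl\{((\mu w,a,x),\ \ell,\ (\nu w,b,x+\ell)) : w\in W,\ x\in X_j\bigr\},
\]
where $\mu,\nu$ are finite words, $\ell=|\mu|-|\nu|$, and $a,b\in F_j$. Splitting according to the first coordinate of $x$ gives
\begin{equation}\label{split}
Z_j(\mu,a;\nu,b)=\bigsqcup_{d\in\Z/k^{j+1}\Z}Z_{j+1}\bigl(\mu,(a,d);\nu,(b,d+\ell)\bigr).
\end{equation}
So this set is a compact open bisection of $\G_{j+1}$ too. In both groupoids $r$ identifies it with the same subspace of $Y$. Hence $\G_j$ is an open subgroupoid of $\G_{j+1}$, with the relative topology.

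Let $\G=\bigcup_j\G_j$, with each $\G_j$ open. This is the groupoid \eqref{model}. It is second countable, locally compact, Hausdorff and \'etale because every $\G_j$ is. It is principal: if $(y,\ell,y)\in\G_j$, then $k^i$ divides $\ell$ for all $i>j$, so $\ell=0$.

\subsection*{Step 2: the algebra}
Recall that $1_Z1_{Z'}=1_{ZZ'}$ and $1_Z^*=1_{Z^{-1}}$ in $C^*_r(\G)$ for compact open bisections $Z,Z'$. Fix $j$. For $1\le p\le k$ and $a,b\in F_j$ put
\[
S_p=\sum_{a'\in F_j}1_{Z_j(p,a';\emptyset,a')},\qquad e_{ab}=1_{Z_j(\emptyset,a;\emptyset,b)} .
\]
The bisections supporting the $S_p$ have source $Y$, and their ranges partition $Y$. So the $S_p$ are isometries with $\sum_pS_pS_p^*=1$. The $e_{ab}$ are matrix units with $\sum_ae_{aa}=1$. The two families commute, since they come from different factors of $G(T_j)\times P_j$. As $\cO_k$ is simple and $|F_j|$ is a power of $k$, the C$^*$-algebra they generate is
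\[
A_j\cong\cO_k\otimes M_{|F_j|}\cong\cO_k .
\]
It contains $S_\mu S_\nu^*e_{ab}=1_{Z_j(\mu,a;\nu,b)}$ for all $\mu,\nu,a,b$. Therefore \eqref{split} gives $A_j\subseteq A_{j+1}$.

Let $A=\overline{\bigcup_jA_j}$. The cylinder sets $Z_j(\mu,a;\mu,a)\subseteq Y$ separate points, so $C(Y)\subseteq A$. Every element of $C_c(\G)$ is a finite sum of products $f1_Z$, where $f\in C(Y)$ and $Z$ is one of our bisections. Thus $A=C^*_r(\G)$, and Lemma~\ref{limit} gives $C^*_r(\G)\cong\cO_k$.

\subsection*{Step 3: the dimension}
A compact set $K\subseteq\G$ lies in $E_N(T_j)\times P_j$ for some $j$ and some $N\ge1$. Choose $i>j$ with $q=k^i\ge2N$. For $\varepsilon=0,1$ define a countdown for $T_j$ by
\begin{equation}\label{clock}
t_\varepsilon(w,x)=(\varepsilon N-x_i)\bmod q\ \in\{0,\dots,q-1\}.
\end{equation}
We have $t_\varepsilon<N$ exactly when $x_i$ is congruent to an integer in $(\varepsilon N-N,\varepsilon N]$. These two intervals are disjoint modulo $q$, so the clopen sets $U_\varepsilon=\{t_\varepsilon\ge N\}\times F_j$ cover $Y$. By Lemma~\ref{count},
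\[
K|_{U_\varepsilon}\subseteq H(t_\varepsilon)\times P_j\subseteq E_q(T_j)\times P_j .
\]
The middle set is a subgroupoid and the last set is compact. Hence $\dad(\G)\le1$.

A subgroupoid containing the compact set $E_1(T_0)$ contains $(y,m,T_0^my)$ for all $m\in\N$. The continuous cocycle $c$ is unbounded on it, so it is not relatively compact. Hence $\dad(\G)\ne0$. This proves Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{general}}

A compact set $K\subseteq G(T)\times\cR$ lies in $E_N(T)\times P$ for some $N\ge1$ and some compact subgroupoid $P$ of $\cR$. Since $\alpha$ has no periodic points, a small enough closed neighbourhood $C$ of a point of $\Omega$ satisfies
\begin{equation}\label{gap}
C\cap\alpha^{-i}(C)=\emptyset\qquad(0<i<2N).
\end{equation}

Let $Q$ be the closed set of points whose forward orbit misses the interior of $C$. Then $\alpha(Q)\subseteq Q$, so $\bigcap_{i\ge0}\alpha^i(Q)$ is a proper closed invariant set. It is empty by minimality, so $Q=\emptyset$ by compactness. By compactness again, finitely many of the sets $\alpha^{-i}(\operatorname{int}C)$, $i\ge0$, cover $\Omega$. Hence
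\[
t_0(y)=\min\{i\ge0:\alpha^i(\pi(y))\in C\},\qquad t_1=t_0\circ T^N
\]
are bounded countdowns for $T$.

The sets $V_\varepsilon=\{t_\varepsilon\ge N\}$ are open because $C$ is closed. If $y$ lay in neither, the orbit of $\pi(y)$ would visit $C$ at a time in $[0,N)$ and at a time in $[N,2N)$, contradicting \eqref{gap}. So the two sets $V_\varepsilon\times\cR^{(0)}$ cover the unit space. They are $K$-small, since by Lemma~\ref{count} the restrictions of $K$ to them lie in the relatively compact subgroupoids $H(t_\varepsilon)\times P$.

Finally, $c$ is unbounded on any subgroupoid containing $E_1(T)\times\cR^{(0)}$, as in Step~3. So the dimension is not zero. \qed

\section{Proof of Theorem~\ref{all}}\label{higher}

We follow the suggestion in \cite{ES2} of taking products with groupoids of the type constructed in \cite{BCSS}. The missing ingredient there was an upper bound for their dimension. We quote four more standard results.
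\begin{enumerate}
\item[(d)] $\cO_\infty$ is simple \cite{Cu1}, and $\cO_k\otimes\cO_\infty\cong\cO_k$ by Kirchberg's absorption theorem \cite[Theorem 7.2.6]{Ro}.
\item[(e)] The reduced C$^*$-algebra of a finite product, or of a restricted infinite product, of second-countable Hausdorff \'etale groupoids with compact unit spaces is the minimal tensor product of their reduced C$^*$-algebras \cite[Lemmas 5.1 and 5.2]{BL}.
\item[(f)] (Hex theorem \cite{Ga}) If $\{0,\dots,L\}^h$ is coloured with $h$ colours, then some monochromatic path joins two opposite faces. Here successive points of a path differ by at most $1$ in each coordinate.
\item[(g)] For a Cantor model $G$, the inclusion $C(G^{(0)})\subseteq C^*_r(G)$ is a C$^*$-diagonal, and it determines $G$ up to isomorphism \cite{Ku,Re2}.
\end{enumerate}

\subsection*{The models}
Let $W_\infty$ be the set of all finite and infinite words in the letters $1,2,3,\dots$. Give it the topology generated by the cylinders $\mu W_\infty$ and their complements. This is the unit space of the usual groupoid of $\cO_\infty$; see \cite[Section 3.1]{BCSS}. It is compact, metrizable and zero-dimensional. It is a Cantor space, since a finite word $\mu$ is the limit of $\mu p$ as $p\to\infty$, and an infinite word is the limit of its prefixes. The shift is a local homeomorphism defined on the open set of nonempty words.

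Repeat Step~1 with $W_\infty$ in place of $W$, keeping $F_j$ and $X_j$. This gives a principal groupoid $\B$ with the same topological properties as $\G$. In Step~2 the $S_p$ now form an infinite sequence of isometries with orthogonal ranges, and nothing else changes. So $C^*_r(\B)$ is a unital inductive limit of the algebras $\cO_\infty\otimes M_{|F_j|}$. By (a), (d) and Lemma~\ref{limit},
\begin{equation}\label{absorb}
\cO_k\otimes C^*_r(\B)\cong\cO_k .
\end{equation}

For finite $n$ let $\cH_n=\G\times\B^{n-1}$. Let $\cH_\infty$ be the restricted infinite product, that is, the increasing union of the open subgroupoids $\cH_n\times\B^{(0)}\times\B^{(0)}\times\cdots$. All these groupoids are principal, second countable, locally compact, Hausdorff and \'etale, with Cantor unit space. By (e) and \eqref{absorb}, $C^*_r(\cH_n)\cong\cO_k$ for finite $n$. The case $n=\infty$ follows from (e) and Lemma~\ref{limit}. By (g), it remains to prove that $\dad(\cH_n)=n$.

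\subsection*{Upper bound}
Let $n$ be finite. We claim that, for every compact subset $K$ of $\G$ or of $\B$, there are $K$-small sets $U_0,\dots,U_n$ with pairwise disjoint complements.

Cover $K$ by finitely many bisections $Z_j(\mu,a;\nu,b)$ with a common $j$. Let $N\ge1$ bound the lengths and the letters of the words that occur. Choose $i>j$ with $q=k^i\ge(n+1)N$, and define $t_\varepsilon$ by \eqref{clock} for $\varepsilon=0,\dots,n$. As in Step~3, the clopen sets $U_\varepsilon=\{t_\varepsilon\ge N\}\times F_j$ have pairwise disjoint complements.

Let $\lambda(w)\in\N\cup\{\infty\}$ be the length of the longest initial segment of $w$ whose letters are all at most $N$. Then
\[
t'_\varepsilon(w,x)=\min\{t_\varepsilon(w,x),\lambda(w)\}
\]
is a countdown for $T_j$. Suppose an arrow in one of the chosen bisections $Z_j(\mu,a;\nu,b)$ has both ends in $U_\varepsilon$. Then $t'_\varepsilon\ge|\mu|$ at its range and $t'_\varepsilon\ge|\nu|$ at its source. Lemma~\ref{count} therefore gives $K|_{U_\varepsilon}\subseteq H(t'_\varepsilon)\times P_j$. This subgroupoid is relatively compact, since it is covered by the finitely many bisections $Z_j$ whose words have length less than $q$ and letters at most $N$. The claim follows.

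We finish with the pigeonhole argument familiar from Ostrand's work in dimension theory \cite{Os}. A compact set $K\subseteq\cH_n$ lies in a product $K^1\times\dots\times K^n$ of compact sets. Apply the claim to each factor. The resulting $n+1$ sets $U^1_\varepsilon\times\dots\times U^n_\varepsilon$ are $K$-small. They cover the unit space, because each of the $n$ coordinates of a unit rules out at most one $\varepsilon$. Thus $\dad(\cH_n)\le n$.

\subsection*{Lower bound}
For $u\in\Z$ let $z_u$ be the unit $(111\cdots,(u,u,\dots))$ of $\G$ or of $\B$. The arrows $\gamma(u,v)=(z_u,v-u,z_v)$ satisfy
\[
\gamma(u,v)\gamma(v,v')=\gamma(u,v').
\]
Those with $|u-v|\le1$ lie in a compact set, namely the union of the bisections $Z_0$ with $\mu,\nu\in\{\emptyset,1\}$.

Let $h$ be an integer with $1\le h\le n$. For $u,v\in\Z^h$ define $\gamma(u,v)\in\cH_n$ coordinatewise in the first $h$ factors, using the unit $z_0$ in all other factors. The arrows $\gamma(u,v)$ with $\|u-v\|_\infty\le1$ lie in a compact set $K$.

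Suppose that the unit space is covered by $h$ sets that are $K$-small. Colour $u\in\Z^h$ by one of these sets that contains the unit $\gamma(u,u)$. If a monochromatic path joins $u$ to $v$, then $\gamma(u,v)$ lies in one of $h$ fixed relatively compact subgroupoids. The cocycles $c$ of the first $h$ factors are bounded on these subgroupoids. So $\|u-v\|_\infty$ is bounded independently of the path, which contradicts (f) for large $L$.

Thus $\dad(\cH_n)\ge h$ for every finite $h\le n$, and so $\dad(\cH_n)=n$. \qed

\begin{thebibliography}{99}

\bibitem{BB} I.~Banakh and T.~Banakh, \emph{On the asymptotic dimension of products of coarse spaces}, Topology Appl. 311 (2022), Paper No.~107953.

\bibitem{BL} S.~Barlak and X.~Li, \emph{Cartan subalgebras and the UCT problem}, Adv. Math. 316 (2017), 748--769.

\bibitem{Bo} C.~B\"onicke, \emph{On the dynamic asymptotic dimension of \'etale groupoids}, Math. Z. 307 (2024), Paper No.~16.

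\bibitem{BCSS} J.~H. Brown, L.~O. Clark, A.~Sierakowski and A.~Sims, \emph{Purely infinite simple C$^*$-algebras that are principal groupoid C$^*$-algebras}, J. Math. Anal. Appl. 439 (2016), 213--234.

\bibitem{CJMST} C.~Conley, S.~Jackson, A.~Marks, B.~Seward and R.~Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. 172 (2023), 3175--3226.

\bibitem{Cu1} J.~Cuntz, \emph{Simple C$^*$-algebras generated by isometries}, Comm. Math. Phys. 57 (1977), 173--185.

\bibitem{Cu2} J.~Cuntz, \emph{K-theory for certain C$^*$-algebras}, Ann. of Math. 113 (1981), 181--197.

\bibitem{De} V.~Deaconu, \emph{Groupoids associated with endomorphisms}, Trans. Amer. Math. Soc. 347 (1995), 1779--1786.

\bibitem{ES1} S.~Evington and P.~Sibbel, \emph{C$^*$-diagonals with Cantor spectrum in Cuntz algebras}, arXiv:2506.22163.

\bibitem{ES2} S.~Evington and P.~Sibbel, \emph{Principal groupoid models for Cuntz algebras and their dynamic asymptotic dimension}, arXiv:2512.01812.

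\bibitem{ES3} S.~Evington and P.~Sibbel, \emph{Every classifiable simple C$^*$-algebra has a C$^*$-diagonal}, arXiv:2611.04648.

\bibitem{Ga} D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly 86 (1979), 818--827.

\bibitem{GWY} E.~Guentner, R.~Willett and G.~Yu, \emph{Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and C$^*$-algebras}, Math. Ann. 367 (2017), 785--829.

\bibitem{KW} G.~Kopsacheilis and W.~Winter, \emph{Paper-folding models for the CAR algebra}, arXiv:2508.04837.

\bibitem{Ku} A.~Kumjian, \emph{On C$^*$-diagonals}, Canad. J. Math. 38 (1986), 969--1008.

\bibitem{Os} P.~A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem{OY} D.~Oyetunbi and D.~Yang, \emph{A principal groupoid model for Kirchberg algebras}, arXiv:2612.15759.

\bibitem{Ph} N.~C. Phillips, \emph{A classification theorem for nuclear purely infinite simple C$^*$-algebras}, Doc. Math. 5 (2000), 49--114.

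\bibitem{Re1} J.~Renault, \emph{Cuntz-like algebras}, in: Operator theoretical methods (Timi\c soara, 1998), Theta Foundation, Bucharest, 2000, 371--386.

\bibitem{Re2} J.~Renault, \emph{Cartan subalgebras in C$^*$-algebras}, Irish Math. Soc. Bull. 61 (2008), 29--63.

\bibitem{Ro} M.~R{\o}rdam, \emph{Classification of nuclear, simple C$^*$-algebras}, in: Encyclopaedia Math. Sci. 126, Springer, Berlin, 2002, 1--145.

\bibitem{SW} P.~Sibbel and W.~Winter, \emph{A Cantor spectrum diagonal in $\cO_2$}, arXiv:2409.03511.

\bibitem{Wei} S.~Wei, \emph{Nuclear dimension of Cuntz--Pimsner C$^*$-algebras of one-sided subshifts}, arXiv:2612.05346.

\end{thebibliography}

\end{document}
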